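\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{EXACT LOCAL BRS TRANSFORMATIONS AND $OSp(3,1|2)$ SYMMETRY OF YANG-MILLS THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BRS transformations with a space-time dependent parameter, and the related $OSp(3,1|2)$ superrotations, are known as broken symmetries of Yang-Mills theory. We remove the breaking. For every $n$ and every gauge parameter we construct a local, polynomial, Poincar\'e invariant action with finitely many additional ghosts. It has the usual Green's functions, and it is exactly invariant under local BRS transformations whose parameter is any polynomial of degree at most $n$. A variant is invariant under the whole inhomogeneous $OSp(3,1|2)$ algebra, with the even generators acting on the ghosts. The subalgebra containing BRS and four of the superrotations is also realized with the physical Poincar\'e generators. The exact WT identities survive renormalization to all orders, and they reduce to the known broken identities when the additional ghosts are integrated out. We also prove that the usual fields do not suffice in any renormalizable covariant gauge, that finitely many fields allow only a bounded degree, and that the subalgebra cannot be enlarged.
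\end{abstract}

\maketitle

\section{INTRODUCTION}

Gauge fixing replaces the local invariance of a non-abelian gauge theory by BRS symmetry, whose anticommuting parameter is a constant~\cite{brs}. The resulting Ward-Takahashi (WT) identities control renormalization and unitarity~\cite{zinn}. One may ask how much of the symmetry survives when the parameter depends on $x$.

Joglekar and Mandal~\cite{jm} studied this question in the linear covariant gauges. Write the parameter as $\eta f(x)$, with $\eta$ an odd constant, and let $s_f$ be the corresponding ``local BRS'' operation. They obtained an identity of the form
\begin{equation}
\langle s_f{\cal O}\rangle-i\int d^4x\, f\,\partial^\mu\langle (sj_\mu)\,{\cal O}\rangle=0 .
\label{old}
\end{equation}
Here $s$ is the usual BRS operation and $j_\mu$ is the ghost number current. The second term is present because the action is not invariant. They showed that for linear $f$, Eq.~(\ref{old}) is the WT identity of a broken superrotation in the $OSp(3,1|2)$ superspace formulation of Ref.~\cite{osp}. They later found a formulation in which the orthosymplectic symmetry is formally restored as the gauge parameter tends to infinity~\cite{asym}.

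The structure of the breaking term is now well understood. BRS symmetry can be gauged by introducing gauge fields for it, which transform inhomogeneously~\cite{bgs}, and this amounts to combining rigid BRS with local ghost number transformations~\cite{aa}. In a general gauge theory the BRS current is BRS exact, up to the field equations and an identically conserved term~\cite{bww,bbhw}. Here we ask whether the local transformations can be exact symmetries of a Poincar\'e invariant theory, at a finite gauge parameter and with no field that shifts inhomogeneously. We obtain the following results for any compact simple gauge group.

(i) For every $n$ there is a local, polynomial, Poincar\'e invariant action with finitely many additional ghosts, whose Green's functions of $A_\mu,c,\bar c,B$ are those of the linear covariant gauge. For every polynomial $f$ of degree at most $n$ it has an exact symmetry $Q_f$, which acts on these four fields as $s_f$ plus terms containing the additional ghosts. The $Q_f$ anticommute off shell. The identity
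\begin{equation}
\langle Q_f{\cal O}\rangle=0
\label{new}
\end{equation}
reduces to Eq.~(\ref{old}) when the additional ghosts are integrated out.

(ii) An action of the same kind is invariant under the whole inhomogeneous algebra $iosp(3,1|2)$, with the even generators acting on the ghosts only. A subalgebra $\mathfrak p$, which contains the Poincar\'e algebra, BRS and the superrotations of Ref.~\cite{jm}, is also realized with the physical Poincar\'e generators.

(iii) These actions and their WT identities are renormalized to all orders by the usual constants, together with a redefinition of the additional ghosts.

(iv) The usual fields alone admit no such symmetry with non-constant $f$ in any renormalizable covariant gauge. With finitely many fields the degree of $f$ is bounded. The subalgebra $\mathfrak p$ is maximal, in the sense stated in Sec.~VI.

The construction borrows three ideas. The first is the use of several rigid BRS generators. Reshetnyak~\cite{resh} constructed Yang-Mills actions with three and four of them and discussed the general case, and our ghost multiplets are of this kind. The second is the action of all diffeomorphisms of an odd space on the superfields defined on it, studied by Kochan and \v Severa~\cite{ks}. The third is to combine space-time and internal generators, as in Witten's twist~\cite{wit}. Statements about Green's functions are made in perturbation theory, with dimensional regularization.

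Section II fixes the notation. In Sec.~III we construct the extended action and renormalize it. The local BRS identities are derived in Sec.~IV and the orthosymplectic symmetry in Sec.~V. Section VI proves (iv), and Sec.~VII contains some observations.

\section{Preliminary}

\subsection{Notations}

The fields take values in the Lie algebra $\mathfrak g$ of a compact simple group $G$, and a dot between them denotes the invariant scalar product. We put $D_\mu=\partial_\mu+[A_\mu,\;\cdot\;]$ and $M=\partial^\mu D_\mu$. The usual action is
\begin{equation}
S=S_0+\int d^4x\Big\{B\cdot\partial^\mu A_\mu+\frac{\alpha}{2}B\cdot B-\bar c\cdot Mc\Big\},
\qquad S_0=-\frac1{4g^2}\int d^4x\,F_{\mu\nu}\cdot F^{\mu\nu}.
\label{fp}
\end{equation}
It is invariant under the odd derivation
\begin{equation}
sA_\mu=D_\mu c,\qquad sc=-\tfrac12[c,c],\qquad s\bar c=B,\qquad sB=0 .
\end{equation}
Eliminating $B$ gives the action of Ref.~\cite{jm}, up to normalizations. We call $A_\mu,c,\bar c,B$ the ordinary fields. The letter $\beta$ denotes a space-time multi-index.

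\subsection{Local BRS Transformations}

For a commuting function $f(x)$ define
\begin{equation}
s_fA_\mu=D_\mu(fc),\qquad s_fc=-\tfrac12f[c,c],\qquad s_f\bar c=fB,\qquad s_fB=0 .
\end{equation}
This is the transformation $\delta_1$ of Ref.~\cite{jm}. The version with $fD_\mu c$ gives the same WT identity after use of the field equation of $A_\mu$.

Let ${\cal N}_f$ be the even derivation with ${\cal N}_fc=fc$, ${\cal N}_f\bar c=-f\bar c$ and ${\cal N}_fA_\mu={\cal N}_fB=0$. One checks directly (compare Ref.~\cite{aa}) that
\begin{equation}
s_f={\cal N}_fs-s\,{\cal N}_f,\qquad
{\cal N}_fS=-\int d^4x\,\partial^\mu f\,j_\mu,\qquad
j_\mu=\bar c\cdot D_\mu c-\partial_\mu\bar c\cdot c .
\label{comm}
\end{equation}
Thus $s_fS=\int d^4x\,\partial^\mu f\,sj_\mu$, which gives Eq.~(\ref{old}) for any functional ${\cal O}$ of the ordinary fields. Up to conventions, the operator $O^\mu$ of Ref.~\cite{jm} is $j^\mu$ plus a gradient. In the same way ${\cal N}_f$ gives
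\begin{equation}
\langle{\cal N}_f{\cal O}\rangle=-i\int d^4x\,f\,\partial^\mu\langle j_\mu\,{\cal O}\rangle .
\label{gh}
\end{equation}

Now consider a BRS invariant theory that may contain further fields. By a {\it completion} of the local BRS transformation we mean a transformation of all the fields $\phi$ of the form
\begin{equation}
Q_f\phi=f\,s\phi+\sum_{|\beta|\ge1}\partial^\beta f\;R_\beta^{\phi} .
\label{compl}
\end{equation}
The $R^\phi_\beta$ are polynomials in the fields and their derivatives, with no explicit $x$ and no constant term. The last condition excludes inhomogeneous shifts. The completion is {\it exact} for $f$ if it leaves the action invariant.

\subsection{The Orthosymplectic Algebra}

The superspace of Ref.~\cite{osp} has coordinates $x^\mu$ and two odd coordinates $y^a$. Put $y_a=\epsilon_{ab}y^b$, $\epsilon_{12}=1$ and $\partial_a=\partial/\partial y^a$. The algebra $iosp(3,1|2)$ consists of the translations and the linear vector fields preserving $x^2+\epsilon_{ab}y^ay^b$. It is spanned by the Lorentz generators and
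\begin{equation}
P_\mu=\partial_\mu,\qquad t_{ab}=y_a\partial_b+y_b\partial_a,\qquad q_a=\partial_a,\qquad
m_a^\mu=x^\mu\partial_a-y_a\partial^\mu .
\end{equation}
We shall use the relations
\begin{equation}
[P_\nu,m_a^\mu]=\delta^\mu_\nu q_a,\quad \{q_b,m_a^\mu\}=-\epsilon_{ab}P^\mu,\quad
\{m_1^\mu,m_1^\nu\}=-g^{\mu\nu}t_{11},\quad [q_1,t_{22}]=-2q_2 .
\label{alg}
\end{equation}
The generator $q_1$ corresponds to BRS, and the $m_1^\mu$ are the superrotations of Ref.~\cite{jm}. Let $\mathfrak p$ be the subalgebra spanned by the Poincar\'e generators and $q_1,m_1^\mu,t_{11},t_{12}$. These last seven generators span an ideal of $\mathfrak p$, and the quotient is the Poincar\'e algebra.

\section{The Extended Action}

In this section we construct an action $S_N$ for every integer $N\ge1$, with $S_1=S$. We show that it is invariant under the Lie superalgebra $W(N)$ of all vector fields in $N$ odd variables, that it reproduces the usual Green's functions, and that renormalization preserves the symmetry.

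\subsection{The Action and its Symmetry}

Let $\vartheta^1,\dots,\vartheta^N$ be odd variables, and let $\vartheta^I$ be the ordered product over a subset $I\subset\{1,\dots,N\}$. For each non-empty $I$ introduce $\mathfrak g$-valued fields $C_I$ and $\bar C^I$ of Grassmann parity $|I|$. As in the superfield description of BRS symmetry~\cite{bt}, put
\begin{equation}
C=\sum_{I\ne\emptyset}\vartheta^IC_I,\qquad U=e^{C},\qquad
{\cal A}_\mu=U^{-1}A_\mu U+U^{-1}\partial_\mu U .
\end{equation}
For an even superfield $X=\sum_I\vartheta^IX_I$ define
\begin{equation}
(\bar C,X)=B\cdot X_\emptyset-\sum_{I\ne\emptyset}\bar C^I\cdot X_I ,
\label{pair}
\end{equation}
so that $B$ is one of the components of $\bar C$. The extended action is
\begin{equation}
S_N=S_0+\int d^4x\Big\{(\bar C,\partial^\mu{\cal A}_\mu)+\frac\alpha2B\cdot B\Big\}.
\label{SN}
\end{equation}
It is polynomial because $C$ is nilpotent. For $N=1$ we have ${\cal A}_\mu=A_\mu+\vartheta^1D_\mu C_1$, and Eq.~(\ref{fp}) is recovered.

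Let $v=v^i(\vartheta)\,\partial/\partial\vartheta^i$ be any vector field. We include odd constant parameters in its coefficients, so that $v$ is an even derivation. With $\omega=(vC)|_{\vartheta=0}$, define
\begin{equation}
\delta_vA_\mu=D_\mu\omega,\qquad \delta_vU=vU-\omega U,\qquad
(\delta_v\bar C,X)=-(\bar C,vX)\quad\mbox{for all }X.
\label{dv}
\end{equation}
The condition $U|_{\vartheta=0}=1$ is preserved. The terms containing $\omega$ form a gauge transformation $(A,U)\to(A^h,h^{-1}U)$, which leaves $S_0$ and ${\cal A}_\mu$ unchanged. Hence $\delta_v{\cal A}_\mu=v{\cal A}_\mu$, and this is compensated in Eq.~(\ref{SN}) by $\delta_v\bar C$. Taking $X$ independent of $\vartheta$ shows that $\delta_vB=0$. Therefore
\begin{equation}
\delta_vS_N=0 .
\label{inv}
\end{equation}

The transformations close off shell. To see this, drop the condition $U|_{\vartheta=0}=1$ and let $v$ act by $\delta U=vU$, $\delta A_\mu=0$. This action of $W(N)$ commutes with the $\vartheta$-independent gauge transformations $h$. Each gauge orbit contains exactly one pair with $U|_{\vartheta=0}=1$, and Eq.~(\ref{dv}) is the induced action on these pairs. On $\bar C$ it is the dual of a linear representation.

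If $v$ vanishes at $\vartheta=0$, then $\omega=0$ and $\delta_v$ is linear in the fields. For $v=\eta\,\partial/\partial\vartheta^i$ we write $\delta_v=\eta Q_i$. Then
\begin{equation}
\{Q_i,Q_j\}=0,\qquad Q_iA_\mu=D_\mu C_i,\qquad Q_i\bar C^j=\delta_i^jB,\qquad
Q_iC_j+Q_jC_i=-[C_i,C_j].
\label{Qi}
\end{equation}
The last relation follows from the first two. In particular $Q_1$ extends $s$, with $c=C_1$, and we denote it by $s$ as well.

\subsection{Green's Functions}

Let $\mathfrak m$ be the algebra of functions of $\vartheta$ that vanish at $\vartheta=0$. The ghost propagator is the usual one times the identity on $\mathfrak m$. Each ghost vertex has one $\bar C$ leg and one or more $C$ legs, and it combines the $C$ legs by multiplication in $\mathfrak m$.

Delete the gluon lines from a graph. Since each vertex has only one $\bar C$ leg, every connected ghost piece is either a rooted tree or a single cycle with trees attached. A tree multiplies the elements of $\mathfrak m$ at its leaves. A cycle gives the supertrace over $\mathfrak m$ of multiplication by the product of the attached leaves. If there is at least one leaf, this operator raises the degree in $\vartheta$ and its supertrace vanishes. If there is none, the operator is the identity, with supertrace
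\begin{equation}
(2^{N-1}-1)-2^{N-1}=-1 .
\end{equation}
This is the factor for an ordinary ghost loop. Also, a product of two or more elements of $\mathfrak m$ has no term linear in $\vartheta$. We obtain two rules.

(a) The closed ghost loops are those of the usual theory. Each tree contributes a kernel independent of $N$, multiplying a product of superfields at one point $\vartheta$.

(b) A tree whose root carries a single index $i$ is an unbranched line, which carries the index $i$ throughout.

Consequently the Green's functions of $A_\mu,B,C_i,\bar C^j$ are given by the graphs of the usual theory, with a factor $\delta_i^j$ for each open ghost line.

\subsection{Renormalization}

We use two standard facts~\cite{zinn,bm}. First, in dimensional regularization the one-particle irreducible (1PI) functional obeys the WT identities of the bare action, and once subdivergences are subtracted its pole part is local and obeys power counting. Second, the usual theory, with sources for $sA_\mu$ and $sc$, is made finite by a bare coupling $g_0$ and by
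\begin{equation}
A_0=ZA,\qquad (\bar c_0,B_0)=Z^{-1}(\bar c,B),\qquad \alpha_0=Z^2\alpha,\qquad c_0=\rho\,c .
\end{equation}
We shall show that $S_N$ is made finite by the same $g_0,A_0,\alpha_0$, together with
\begin{equation}
\bar C_0=Z^{-1}\bar C,\qquad C_0=\Phi(C)=\rho\,C+O(C^2).
\label{ren}
\end{equation}
Here $\Phi:\mathfrak g\to\mathfrak g$ is a $G$-equivariant formal power series, independent of $N$ and equal to the identity at tree level. Non-linear renormalizations of this kind are familiar for dimensionless superfields~\cite{ps}.

For any such $\Phi$ the counterterm vertices obey rules (a) and (b), and the linear symmetries keep their form. For $v=\eta\,\partial/\partial\vartheta^1$ and $\omega=\eta C_1$, the bare symmetry becomes
\begin{equation}
\delta A_\mu=\frac\rho Z\big(\partial_\mu\omega+Z[A_\mu,\omega]\big),\qquad
\delta C=vC-E_\omega(C),\qquad E_\xi=\rho\,\Phi'(C)^{-1}e_\xi(\Phi(C)).
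\label{rs}
\end{equation}
For $\xi\in\mathfrak g$, $e_\xi$ is the right invariant vector field $U\mapsto\xi U$ written in the coordinate $C$. It obeys $e_\xi(0)=\xi$ and $[e_\xi,e_\zeta]=-e_{[\xi,\zeta]}$. We add sources $K^\mu$ for $sA_\mu$ and $L^I$ for $sC_I$.

Suppose that $\Phi$ has been chosen so that the 1PI functional is finite below $\ell$ loops for all $N$. Let $\Delta$ be its pole part at $\ell$ loops.

{\it Form of the pole.} Assign the dimensions $1,0,2,3,4$ to $A,C,\bar C,K,L$ respectively. Every vertex then has dimension four. The field $B$ has no interactions, and the antighosts enter only through $\partial_\mu\bar C$. So $\Delta$ contains at most one factor from among $\partial_\mu\bar C$, $K$ and $L$.

By rule (a), terms with none of these factors contain no $C$ and are those of the usual theory. The terms with $K$, and those with one $\partial_\mu\bar C$ and one $C$, involve only unbranched lines and are also those of the usual theory. All these poles have already been cancelled. Two kinds of term remain. One adds to the action
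\begin{equation}
\int d^4x\,(\partial^\mu\bar C,w_\mu),\qquad w_\mu=a(C)A_\mu+b(C)\partial_\mu C,
\label{w}
\end{equation}
with $w_\mu$ at least quadratic in $C$. The other is linear in $L$ and has no derivatives and no $A_\mu$. Rule (b), applied to the leg $C_1$ of the $L$ vertex, shows that it amounts to a change
\begin{equation}
e_\xi\to e_\xi+\sigma_\xi(C),\qquad \sigma_\xi(0)=0 .
\end{equation}
Both $w$ and $\sigma$ are equivariant and independent of $N$.

The pole part of the WT identity is the linearized Zinn-Justin equation for $\Delta$. The classical action and $\Delta$ are at most linear in $K$ and $L$. The equation therefore says that, to first order in $\Delta$, the modified transformation is nilpotent and leaves the modified action invariant.

In these conditions $C$ may be treated as an arbitrary $\mathfrak g$-valued function, independent of $C_1$. Indeed, we may take $N\ge2k+1$ and $C=\vartheta^1C_1+\sum_{j=1}^k\vartheta^{2j}\vartheta^{2j+1}\xi_j(x)$. The coefficient of $\vartheta^2\cdots\vartheta^{2k+1}$ in a power series in $C$ is then its polarized term of degree $k$.

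{\it Removal of $\sigma$.} Put $E=e+\sigma$ and take two transformations with $\omega=\eta C_1$ and $\omega'=\eta'C_1$. Their commutator is
\begin{equation}
[\delta',\delta]A_\mu=D_\mu\big(\delta'\omega-\delta\omega'+[\omega',\omega]\big),\qquad
[\delta',\delta]C=[E_{\omega'},E_\omega]-E_{\delta'\omega-\delta\omega'} .
\end{equation}
Both expressions vanish by nilpotency, so $[E_\xi,E_\zeta]=-E_{[\xi,\zeta]}$. To first order,
\begin{equation}
[e_\xi,\sigma_\zeta]-[e_\zeta,\sigma_\xi]+\sigma_{[\xi,\zeta]}=0 .
\label{coc}
\end{equation}
Expand $\sigma_\xi=\varphi^b_\xi\,l_b$ in left invariant vector fields $l_b$, which commute with the $e_\xi$. Equation (\ref{coc}) says that the one-forms defined by $\varphi^b(e_\xi)=\varphi^b_\xi$ are closed. By the Poincar\'e lemma for formal power series, $\varphi^b=dY^b$ for a unique $Y^b$ with $Y^b(0)=0$. The vector field $Y=Y^bl_b$ satisfies $[e_\xi,Y]=\sigma_\xi$. It is equivariant by uniqueness, and it is $O(C^2)$ because $\sigma_\xi(0)=0$.

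Now replace $\Phi$ by $\Phi+Y$. By Eq.~(\ref{rs}), this changes $E_\xi$ at order $\ell$ by $-[e_\xi,Y]$, which cancels $\sigma$. It leaves the $K$ term unchanged, and it changes $w$ by a term of the form (\ref{w}).

{\it Vanishing of $w$.} The remaining pole (\ref{w}) must now be invariant under the classical transformation. The part $\delta C=vC$ cancels against $\delta\bar C$. Hence $\partial^\mu(\gamma w_\mu)=0$, where $\gamma A_\mu=D_\mu\omega$ and $\gamma C=-e_\omega(C)$.

The vector $\gamma w_\mu$ is linear in $A_\mu$, $\partial_\mu C$ and $\partial_\mu\omega$, with coefficients free of derivatives. These coefficients multiply $\partial^\mu A_\mu$, $\Box C$ and $\Box\omega$ in its divergence, so $\gamma w_\mu=0$. The term of $w_\mu$ of lowest degree in $C$ is then invariant under $C\to C-\omega(x)$, and so does not depend on $C$. Its degree is at least two, and therefore $w_\mu=0$.

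This completes the induction. The Green's functions of the fields and of their variations under $Q_1$ are finite. The same holds for every $Q_i$, by permuting the $\vartheta^i$, and the other generators act linearly. Thus, to all orders, for every $v$ and every product ${\cal O}$ of elementary fields,
\begin{equation}
\langle\delta_v{\cal O}\rangle=0 ,
\label{wt}
\end{equation}
and each term in this identity is finite.

\section{WT Identities Under Exact Local BRS Transformations}

We now identify the $Q_i$ with local BRS transformations. We first recover Eq.~(\ref{old}) from Eq.~(\ref{wt}), and then establish Poincar\'e invariance.

Choose smooth functions $f_1=1,f_2,\dots,f_N$, and define
\begin{equation}
c=C_1,\qquad \bar c=\sum_if_i\,\bar C^i,\qquad \chi_i=C_i-f_ic .
\label{id}
\end{equation}
By Sec.~III\,B, an open line joining $C_i(x)$ to $\bar c(x')$ is the usual ghost line multiplied by $f_i(x')$. Since $f_1=1$, {\it the Green's functions of $A_\mu,c,\bar c,B$ are exactly those of the usual action $S$.} Equation (\ref{Qi}) gives
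\begin{eqnarray}
Q_iA_\mu&=&D_\mu(f_ic)+D_\mu\chi_i,\nonumber\\
Q_ic&=&-\tfrac12f_i[c,c]-s\chi_i-[c,\chi_i],\nonumber\\
Q_i\bar c&=&f_iB,\qquad Q_iB=0 .
\label{loc}
\end{eqnarray}
This is $s_{f_i}$, completed by terms in the additional ghost $\chi_i$ and its BRS partner.

Let $\Xi_i$ be the derivation that replaces one factor $c$ by $\chi_i$ in a functional of the ordinary fields. Equation (\ref{loc}) says that on such functionals
\begin{equation}
Q_i{\cal O}=s_{f_i}{\cal O}+\Xi_i\,s{\cal O}-s\,\Xi_i{\cal O}.
\end{equation}
The last term has zero expectation value. A line joining $\chi_i(x)$ to $\bar c(x')$ carries the factor $f_i(x')-f_i(x)$. Summing over the open lines gives $\langle\Xi_i\,s{\cal O}\rangle=-\langle{\cal N}_{f_i}s{\cal O}\rangle$. We now use Eq.~(\ref{gh}) and $\langle s(j_\mu{\cal O})\rangle=0$, and find
\begin{equation}
\langle Q_i{\cal O}\rangle=\langle s_{f_i}{\cal O}\rangle-i\int d^4x\,f_i\,\partial^\mu\langle(sj_\mu)\,{\cal O}\rangle .
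\label{red}
\end{equation}
The breaking term of Eq.~(\ref{old}) is therefore the contribution of the additional ghosts to an exact symmetry. This holds for any smooth parameter function.

For general $f_i$, the definition of $\bar c$ is not translation invariant. Take the $f_i$ to be a basis of the polynomials of degree at most $n$, so that $N=\binom{n+4}{4}$. Put
\begin{equation}
\Lambda(x)=\sum_i\vartheta^if_i(x),\qquad \theta_\beta=\partial^\beta\Lambda(x),\qquad |\beta|\le n .
\end{equation}
By Taylor's formula, the $\theta_\beta$ are odd coordinates at each $x$, related to the $\vartheta^i$ by an invertible linear map with polynomial inverse. Expand $C$ in products of the $\theta_\beta$, and define the components of $\bar C$ by Eq.~(\ref{pair}) in the same basis. We call these the {\it adapted} components, and take them as the fields of the theory. If $C=\sum_\beta\theta_\beta c^\beta+\cdots$, then
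\begin{equation}
C_i=\sum_\beta\partial^\beta f_i\;c^\beta .
\end{equation}
The ghost and antighost belonging to $\theta=\Lambda(x)$ are the fields $c$ and $\bar c$ of Eq.~(\ref{id}).

The derivative $\partial_\mu$ at fixed $\vartheta$ becomes
\begin{equation}
\nabla_\mu=\partial_\mu+\sum_{|\beta|<n}\theta_{\beta+\mu}\frac{\partial}{\partial\theta_\beta},
\end{equation}
where $\theta_{\beta+\mu}=\partial_\mu\partial^\beta\Lambda$. In adapted components $S_N$ is given by Eq.~(\ref{SN}) with $\nabla_\mu$ in place of $\partial_\mu$. This operator is Lorentz covariant and contains no explicit $x$. The action is therefore local, polynomial and Poincar\'e invariant, with the adapted components transforming as ordinary tensor fields. The same is true of the renormalized action. The propagators, defined by the change of basis, are translation invariant, because the bases at $x$ and $x'$ are related by a matrix depending only on $x-x'$. For example, for $n=1$ the ghost Lagrangian is
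\begin{equation}
-\bar c\cdot Mc-\bar c_\nu\cdot\big(Mc^\nu+\partial^\nu c+D^\nu c\big)+\cdots,
\end{equation}
where the dots contain the antighosts of higher degree in $\theta_\beta$.

Finally, for $f=\sum_ia^if_i$ put $Q_f=\sum_ia^iQ_i$. Its vector field is $\eta\sum_\beta\partial^\beta f\,\partial/\partial\theta_\beta$. Substituting this in Eq.~(\ref{dv}) shows that $Q_f$ has the form (\ref{compl}) on all the adapted components. So $Q_f$ is an exact completion for every polynomial of degree at most $n$. This proves (i).

\section{Connection with Exact OSp Symmetry}

In this section we prove (ii). The action of Refs.~\cite{jm,osp} is an integral over $x$ at fixed $y^a$, and a superrotation tilts this slice of superspace. We take the $\vartheta$'s to be coordinates on the space of all flat slices,
\begin{equation}
y^a=\Lambda^a(x)=\vartheta^a+\vartheta^a_\mu x^\mu ,\qquad N=10 .
\end{equation}
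An element $X$ of $iosp(3,1|2)$ displaces a slice by
\begin{equation}
\delta\Lambda^a(x)=\big(\delta y^a-\delta x^\mu\,\partial_\mu\Lambda^a\big)\big|_{y=\Lambda(x)} ,
\end{equation}
which is again affine in $x$. This defines an action $X\mapsto\hat X$ by vector fields in the ten odd variables. The Lorentz and $Sp(2)$ generators act linearly on the indices, and
\begin{eqnarray}
\hat q_a&=&\frac{\partial}{\partial\vartheta^a},\qquad
\hat P_\mu=-\vartheta^a_\mu\frac{\partial}{\partial\vartheta^a},\nonumber\\
\hat m_a^\mu&=&\frac{\partial}{\partial\vartheta^a_\mu}
+\vartheta_a\vartheta^{b\mu}\frac{\partial}{\partial\vartheta^b}
+\vartheta_{a\nu}\vartheta^{b\mu}\frac{\partial}{\partial\vartheta^b_\nu}.
\label{hat}
\end{eqnarray}
The action is faithful: the ten odd generators are independent at $\vartheta=0$, and no non-zero even generator commutes with all of them. Thus $iosp(3,1|2)$ is a subalgebra of $W(10)$. By Eqs.~(\ref{inv}) and (\ref{wt}), it is an exact off-shell symmetry of $S_{10}$, and its WT identities hold to all orders for every $\alpha$. The even vector fields vanish at $\vartheta=0$, so they leave $A_\mu$ and $B$ fixed.

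Define adapted components as in Sec.~IV, using the odd coordinates $\Lambda^a(x)$ and $\partial_\mu\Lambda^a$. The $f_i$ of Eq.~(\ref{id}) are now the coefficients of the $\vartheta$'s in $\Lambda^1(x)$. For a Poincar\'e generator $X$, let $X^0$ denote its usual action on the fields at fixed $\vartheta$. This is a symmetry of $S_{10}$, and it commutes with $W(10)$. The sum
\begin{equation}
X^{\rm phys}=X^0+\hat X
\label{phys}
\end{equation}
moves the point $x$ and the slice together. Under it $\Lambda^a(x)$ is a scalar and $\partial_\mu\Lambda^a$ is a vector; for instance $(\partial_\mu+\hat P_\mu)\Lambda^a=0$. So $X^{\rm phys}$ is the ordinary Poincar\'e action on the adapted components.

Since $X^0$ commutes with $W(10)$, all ten odd generators have the orthosymplectic commutation relations with $X^{\rm phys}$. Now set $X^0=0$ for $q_1,m_1^\mu,t_{11},t_{12}$. These span an ideal of $\mathfrak p$, so Eq.~(\ref{phys}) defines a representation of all of $\mathfrak p$. {\it Hence $\mathfrak p$ is an exact space-time symmetry, containing the physical Poincar\'e algebra.}

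It remains to compare the WT identities. The constant part of $\hat m_1^\mu$ gives the transformation (\ref{loc}) with $f=x^\mu$. The quadratic part leaves $A_\mu$, $B$ and $c$ fixed, and shifts $\bar c$ by antighosts of degree two. It is a symmetry by itself, so its contribution to Eq.~(\ref{wt}) vanishes separately. On functionals of the ordinary fields, the exact superrotation identity therefore reduces, by Eq.~(\ref{red}), to Eq.~(\ref{old}) with $f=x^\mu$. This is the broken $OSp(3,1|2)$ identity of Ref.~\cite{jm}.

\section{Limits on the Exact Symmetry}

The construction uses additional fields, bounds the degree of $f$, and realizes only $\mathfrak p$ with the physical translations. We now show why each restriction is needed.

\subsection{Additional Fields}

The general BRS exact gauge fixing of dimension four, built from the ordinary fields and invariant under the Poincar\'e group, rigid $G$ and ghost number, is
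\begin{equation}
S'=S_0+s\int d^4x\;\bar c\cdot\Big({\cal G}+\frac\alpha2B+\kappa'[\bar c,c]\Big),\qquad
{\cal G}=\partial^\mu A_\mu+\kappa\,d(A^\mu,A_\mu).
\end{equation}
The symmetric product $d$ exists only for $su(k)$ with $k\ge3$, where it is proportional to the traceless part of the anticommutator. We claim that {\it for any $\alpha,\kappa,\kappa'$, the action $S'$ admits no exact completion for a non-constant polynomial $f$.}

Suppose that it does. By translation invariance the completion is also exact for the derivatives of $f$. We may therefore take $f=a_\mu x^\mu$ with $a\ne0$. Then $Q_f=s_f+R$, where $R$ has no explicit $x$, and
\begin{equation}
s_fS'+RS'=0 .
\label{R}
\end{equation}
Assign the dimensions $1,0,2,2$ to $A,c,\bar c,B$. The functional $s_fS'=-s{\cal N}_fS'$ has a $G$-invariant integrand of dimension three and ghost number one. Each of its terms contains $B$ or $\bar c$, and its quadratic part is
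\begin{equation}
2\int d^4x\;B\cdot a^\mu\partial_\mu c .
\label{Bc}
\end{equation}
We may project $R$ onto the matching dimension and ghost number and average it over $G$. What remains is
\begin{equation}
RA_\mu=r_\mu c,\qquad Rc=0,\qquad R\bar c=u^\mu A_\mu,\qquad RB=z^\mu\partial_\mu c+b(A,c),
\end{equation}
with constant vectors $r,u,z$ and a bilinear map $b$.

Consider the terms $A^3c$ in Eq.~(\ref{R}). They have no derivatives, so they must cancel pointwise. The variation of $S_0$ gives a non-zero multiple of $r^\nu c\cdot[A^\mu,[A_\mu,A_\nu]]$. All the other terms of this type vanish when $d(A^\mu,A_\mu)=0$.

Choose $T_0,T_+$ in the complexified algebra with $[T_0,T_+]=2T_+\ne0$ and $d(T_0,T_+)=0$. For $su(k)$ the matrices $E_{11}-E_{22}$ and $E_{12}$ will do, and for the other algebras any $sl(2)$ subalgebra will do. Take $A_\mu=n_\mu T_++\bar n_\mu T_0$, with $n^2=\bar n^2=0$ and $n\cdot\bar n=1$. Then
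\begin{equation}
d(A^\mu,A_\mu)=0,\qquad [A^\mu,[A_\mu,A_\nu]]=-4\bar n_\nu T_+ .
\end{equation}
Hence $r\cdot\bar n=0$ for every null $\bar n$, and $r=0$.

The terms bilinear in $A$ and $c$ now require $(z\cdot p)\,p_\mu+p^2u_\mu=0$ for all momenta $p$. Taking $p$ null gives $z=0$. With $r=z=0$, the functional $RS'$ has no term bilinear in $B$ and $c$. It cannot cancel (\ref{Bc}), which proves the claim.

\subsection{The Degree of the Parameter}

Consider any local Poincar\'e invariant action with finitely many field components, among them $A_\mu,c,\bar c$, with $sA_\mu=D_\mu c$. Assume that the action starts at quadratic order, that its kinetic matrix ${\cal K}(\partial)$ has non-zero determinant, and that the free $c\bar c$ propagator has a pole at $p^2=0$. Higher derivatives are allowed. We claim that {\it the polynomials $f$ admitting an exact completion have bounded degree, with a bound that depends only on ${\cal K}$.}

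The determinant ${\cal D}(p)=\det{\cal K}(p)$ is a polynomial in $p^2$, and ${\cal D}(\partial)$ annihilates every component of every free solution. Fix a null vector $p\neq0$ and a vector $e$ with $e\cdot p\ne0$. Take the residue at $\tau=0$ of the $\bar c$ column of
\begin{equation}
\exp[(p+\tau e)\cdot x]\;{\cal K}(p+\tau e)^{-1}.
\end{equation}
This gives a free solution $\phi$ equal to $\exp(p\cdot x)$ times a polynomial, of degree less than some integer $k$. It has $c\ne0$, and hence $\partial_\mu c\ne0$.

The part of an exact $Q_f$ that is linear in the fields is a symmetry of the free action, so it maps free solutions to free solutions. Put
\begin{equation}
h_\mu(x,x')=\exp(-p\cdot x')\sum_{|\beta|\ge0}\partial^\beta f(x)\,R^{A_\mu}_\beta[\phi](x'),
\end{equation}
where only the linear parts of the $R_\beta$ are kept and $R_0^{A_\mu}=\partial_\mu c$. This is a polynomial of degree less than $k$ in $x'$. Applying $Q_f$ to all translates of $\phi$ gives ${\cal D}(p+\partial+\partial')h_\mu=0$. Therefore
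\begin{equation}
{\cal D}(p+\partial)^kh_\mu=\big[{\cal D}(p+\partial)-{\cal D}(p+\partial+\partial')\big]^kh_\mu=0 ,
\end{equation}
because the operator in square brackets lowers the degree in $x'$.

Choose a component and a point $x'$ at which $\partial_\mu c\ne0$. There $h_\mu=u(\partial)f$ with $u(0)\ne0$, and any such operator is invertible on polynomials. Also ${\cal D}(p+q)$ is $(2p\cdot q+q^2)^m$ times a polynomial that is non-zero at $q=0$, for some $m\ge1$. It follows that
\begin{equation}
(2p\cdot\partial+\Box)^{mk}f=0 .
\end{equation}
Apply this to four linearly independent null vectors $p_j$, with a common $k$. The four functions $2p_j\cdot q+q^2$ are local coordinates at $q=0$. Each $\partial_\mu$ is thus a power series without constant term in the operators $2p_j\cdot\partial+\Box$. Every derivative of $f$ of order greater than $4(mk-1)$ then vanishes, which proves the claim.

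\subsection{The Subalgebra $\mathfrak p$}

We claim that {\it no subalgebra of $iosp(3,1|2)$ strictly containing $\mathfrak p$ can act with $P_\mu$ as the space-time translation, if its odd generators act on $A_\mu$ by field dependent gauge transformations.}

Such a subalgebra is graded and Lorentz invariant, so it contains $q_2$, $m_2^\mu$ or $t_{22}$. By Eq.~(\ref{alg}) it contains $q_2$ in each case. Both $q_2$ and $m_1^\mu$ annihilate $F^2=F_{\mu\nu}\cdot F^{\mu\nu}$. Then so does $P^\mu=-\{q_2,m_1^\mu\}$, which therefore cannot be the translation.

For the whole algebra, the assumption on the odd generators can be replaced by $q_1=s$, with the argument familiar from topological theories~\cite{wit}. If $P^\mu=\{s,m_2^\mu\}$ were the translation, $\partial^\mu F^2$ would be BRS exact. The function $\langle F^2(x)F^2(0)\rangle$ would then be constant for $x\neq0$. At lowest order it is a non-zero multiple of $(x^2)^{-4}$. This completes the proof of (iv).

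\section{Conclusions and Observations}

The breaking of local BRS and $OSp(3,1|2)$ symmetry found in Ref.~\cite{jm} can be removed, at every gauge parameter and to all orders, without changing any of the usual Green's functions. The broken identities are what remains of exact ones after a set of additional ghosts has been integrated out. We end with three observations.

(1) In the basis $\vartheta^i$ all the symmetries are rigid. The $x$-dependence of the parameter appears in the adapted basis, because the physical Poincar\'e group also acts on the $\vartheta$'s. The translations inside the full orthosymplectic algebra leave gauge invariant operators fixed, as Sec.~VI\,C requires. This is why the symmetry does not make the theory topological.

(2) By Eq.~(\ref{comm}), the identity (\ref{old}) follows from rigid BRS symmetry and conservation of the ghost number current. We therefore claim no new constraint on the ordinary Green's functions alone. The exact identity does have the advantage that each of its terms is finite. In renormalized fields $s_fA_\mu=f\,sA_\mu+(\rho/Z)\,c\,\partial_\mu f$, and the second term is in general divergent. The term $D_\mu\chi_i$ in Eq.~(\ref{loc}) cancels this divergence.

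(3) The action $S_N$ has $2^N-1$ ghosts and as many antighosts, all in the adjoint representation. We have shown that some additional fields are needed in renormalizable covariant gauges, but we have not determined the smallest possible number.

\end{document}
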